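\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\br}{br}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\mcal}{\mathcal}

\title[Stable maps of degree seven]{Stable maps of degree seven to the line form a Mori dream space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Kontsevich space $\Mbar_{0,0}(\PP^1,7)$ has a finitely generated Cox ring, although it is not of Fano type.
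\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

It is an open problem to decide which Kontsevich spaces $\Mbar_{0,0}(\PP^r,d)$ are Mori dream spaces. We solve it for maps of degree seven to the line.

\begin{thm}\label{thm:main}
The space $\Mbar_{0,0}(\PP^1,7)$ is a Mori dream space. It is not of Fano type.
\end{thm}

The plan is to prove finite generation first locally over the space of branch divisors, and then globally. A stable map which is unramified over $\infty$ has seven poles, so up to a finite quotient the local models are vector bundles over $\Mbar_{0,7}$. Three things stand in the way.

First, $\Mbar_{0,7}$ is not a Mori dream space, by a recent theorem of Braun \cite{Bra26}. We therefore have to identify the part of its Cox ring that the vector bundle sees, and show that the corresponding slice of the effective cone is polyhedral.

Second, the divisors on the boundary of this slice are not big, so finite generation of adjoint rings does not apply to them directly.

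Third, the Kontsevich space carries no klt Calabi--Yau boundary. The passage from local to global has to be made with log canonical pairs.

We deal with the first two points by means of a hyperbolic quadratic form on the span of the boundary divisors of type $3|4$. It gives explicit Zariski decompositions, and it shows that only finitely many rays of non-big positive parts occur in the slice. The outcome is the following result, where $\psi_1,\dots,\psi_7$ are the cotangent classes.

\begin{thm}\label{thm:psi}
Let $D_1,\dots,D_\ell$ be divisors on $\Mbar_{0,7}$ whose classes are linear combinations, with coefficients of any sign, of $\psi_1,\dots,\psi_7$ and of $S_7$-invariant classes. Then the ring $R(\Mbar_{0,7};D_1,\dots,D_\ell)$ is finitely generated.
\end{thm}

The problem was raised, for $r=d$, by Chen and Coskun \cite[Question 3.21]{CC11}. The closest earlier result is due to Massarenti \cite{Mas26}, who proves that $\Mbar_{0,0}(\PP^r,4)$ is of Fano type for every $r\geq1$. Theorem \ref{thm:main} shows that finite generation persists after the Fano type property fails. It concerns the target $\PP^1$ only: we do not settle the case $r\geq2$, and so not the question in the form asked in \cite{CC11}. The appendix explains where the argument stops.

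\begin{cor}\label{cor:main}
Let $M=\Mbar_{0,0}(\PP^1,7)$.
\begin{enumerate}
\item The movable cone of $M$ is rational polyhedral, and $M$ has finitely many small $\Q$-factorial modifications.
\item The spectrum of a Cox ring of $M$ is log canonical but not log terminal.
\end{enumerate}
\end{cor}

\section{Notation and conventions}

We work over $\C$. For divisors $D_1,\dots,D_\ell$ on a normal projective variety $X$ we write
$$R(X;D_1,\dots,D_\ell)=\bigoplus_{m\in\N^\ell}H^0\big(X,\textstyle\sum m_iD_i\big).$$

\medskip
\paragraph{\bf Cones}
Assume that $X$ is $\Q$-factorial and that $\Pic(X)_\Q=N^1(X)_\Q$. Rational polyhedral cones in $N^1(X)_\R$ are allowed to contain lines. We call such a cone \emph{good} if $R(X;D_1,\dots,D_\ell)$ is finitely generated for some Cartier divisors $D_i$ which span it. This does not depend on the choice of the $D_i$. A rational polyhedral subcone of a good cone is good, and a cone which is a finite union of good cones is good. These facts follow from Gordan's lemma and the behaviour of finite generation under passage to Veronese subrings; see \cite[\S5]{Laz09}.

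\medskip
\paragraph{\bf Adjoint rings and minimal models}
We use the following known results. All boundaries are effective $\Q$-divisors.

\begin{thm}\label{thm:known}
\leavevmode
\begin{enumerate}
\item Let $f\colon X\to Z$ be a morphism of normal projective varieties, and let $A$ be an ample $\Q$-divisor on $X$. Let $D_i\sim_\Q k_i(K_X+\Delta_i+A)$ be finitely many Cartier divisors, where $k_i>0$ and $(X,\Delta_i)$ is klt. Then $\bigoplus_mf_*\OO_X(\sum m_iD_i)$ is a finitely generated $\OO_Z$-algebra.
\item A projective klt pair of dimension four and of positive Kodaira dimension has a good minimal model.
\item Let $X\to Z$ be a projective birational morphism of normal quasi-projective varieties. If $(X,\Gamma+E)$ is log canonical, $E$ is $\Q$-Cartier and $K_X+\Gamma+E\sim_\Q0$ over $Z$, then $(X,\Gamma)$ has a good minimal model over $Z$.
\item If $(X,\Delta+A)$ is a projective log canonical pair with $A$ ample, then it has a good minimal model or a Mori fibre space. In particular, its log canonical ring is finitely generated.
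\end{enumerate}
\end{thm}

Part (1) is \cite[Corollary 1.1.9]{BCHM}; when $Z$ is a point it is also \cite[Theorem 1.2]{Laz09}. Part (2) combines the existence of minimal models \cite{Bir10} with the abundance theorem of \cite{Fuk02}; see also \cite{Fuj10}. Part (3) is \cite[Theorem 1.1]{Bir12} and \cite[Theorem 1.6]{HX13}, and (4) is \cite[Theorem 1.5]{HH20}.

\medskip
\paragraph{\bf Seven-pointed curves}
From now on $X=\Mbar_{0,7}$. Its boundary has simple normal crossings. It consists of $21$ divisors $D_{ij}$ indexed by pairs, and of $35$ divisors $\delta_T$ indexed by triples $T\subset\{1,\dots,7\}$. They span $\Pic(X)\simeq\Z^{42}$ by \cite{Kee92}. Set $B_2=\sum D_{ij}$ and $B_3=\sum\delta_T$. Let $\mathbb L_i$ be the $i$-th cotangent line bundle, with class $\psi_i$. It is the pullback of $\OO(1)$ under a birational morphism $X\to\PP^4$ by \cite{Kap93}. We have the standard relations, see \cite{KM13,Moo17},
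\begin{equation}\label{eq:relations}
-3K_X\sim B_2,\qquad \textstyle\sum\psi_i\sim_\Q\frac53B_2+2B_3.
\end{equation}
The $S_7$-invariant classes are spanned by $B_2$ and $B_3$.

\medskip
\paragraph{\bf Stable maps}
From now on $M=\Mbar_{0,0}(\PP^1,7)$. It is a normal $\Q$-factorial projective variety of dimension $12$. For $k=1,2,3$, let $\Delta_k$ be the boundary divisor whose general point is a map with two components, of degrees $k$ and $7-k$. These divisors form a basis of $\Pic(M)_\Q=N^1(M)_\Q$, and their sum has normal crossings on the smooth moduli stack; see \cite[\S1]{Mas26}.

The general point of each $\Delta_k$ has no nontrivial automorphism. A map with smooth source has one only if it is a cyclic cover of degree seven, and such covers form a surface in $M$. So the stack and $M$ agree in codimension one.

The branch morphism $\br\colon M\to\mathrm{Sym}^{12}\PP^1=\PP^{12}$ of \cite{FP02} is generically finite. The class $H=\br^*\OO(1)$ is the tangency class. By \cite{CHS09,dJS17}, see also \cite[(1.2) and (1.10)]{Mas26},
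$$7H\sim_\Q6\Delta_1+10\Delta_2+12\Delta_3,\qquad K_M\sim_\Q H-2(\Delta_1+\Delta_2+\Delta_3).$$
Hence the log canonical pair $(M,\Delta_1+\frac13\Delta_2)$ satisfies
\begin{equation}\label{eq:KM}
K_M+\Delta_1+\tfrac13\Delta_2\sim_\Q-\tfrac16H.
\end{equation}

\section{Outline of the proof}

Most of the work takes place on a contraction of $X$. Such a model was constructed explicitly by Moon \cite{Moo17}; we need only its existence.

\begin{lem}\label{lem:Y}
There is a birational contraction $X\dashrightarrow Y$ to a projective $\Q$-factorial klt variety with $K_Y\sim_\Q0$, which contracts exactly the divisors $D_{ij}$. The space $\Pic(Y)_\Q=N^1(Y)_\Q$ has dimension $21$.
\end{lem}
\begin{proof}
Let $C_{ij}\subset D_{ij}\simeq\Mbar_{0,6}$ be a general fibre of the map forgetting the node. Then $D_{ij}\cdot C_{ij}=-3$, and $C_{ij}$ meets no other component of $B_2$. So the classes of the $D_{ij}$ are linearly independent. Moreover, if $A$ is a sufficiently small ample $\Q$-divisor, then both the stable and the diminished base locus of $B_2+A$ equal $B_2$.

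By \eqref{eq:relations} we have $K_X+\frac13B_2+\varepsilon(B_2+A)\sim_\Q\varepsilon(B_2+A)$. For small $\varepsilon>0$ and general $A$ this pair is klt with big boundary. Let $Y$ be a log terminal model of it, which exists by \cite{BCHM}. Exactly the $D_{ij}$ are contracted, so $K_Y\sim_\Q0$ and $Y$ is crepant birational to the klt pair $(X,\frac13B_2)$.
\end{proof}

We keep the notation $\delta_T$ and $\psi_i$ for the pushforwards to $Y$. Let $V\subset N^1(Y)_\R$ be the span of the $\psi_i$. For distinct $i,j$ and for $I\subset\{i,j\}$, set
$$E_{ij}^I=\sum_{T\cap\{i,j\}=I}\delta_T,$$
and let $\mcal C\subset N^1(Y)_\R$ be the cone spanned by all $E_{ij}^I$. We prove three statements.

\begin{thmA}
The cone $\mcal C$ lies in $V$, and it contains every effective class in $V$.
\end{thmA}

\begin{thmB}
The space $V$ is a good cone on $Y$.
\end{thmB}

\begin{thmC}
Let $(Z,\Delta)$ be a projective log canonical pair and let $g\colon Z\to W$ be a generically finite morphism onto a projective variety. Assume that $K_Z+\Delta\sim_\Q-g^*A$ for an ample $\Q$-divisor $A$ on $W$. Let $D_1,\dots,D_\ell$ be Cartier divisors on $Z$ such that the $\OO_W$-algebra $\bigoplus_{m\in\N^\ell}g_*\OO_Z(\sum m_iD_i)$ is finitely generated. Then $R(Z;D_1,\dots,D_\ell)$ is finitely generated.
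\end{thmC}

Section \ref{sec:convex} computes the dual cone of $\mcal C$. In Section \ref{sec:zariski} we introduce the quadratic form and prove Theorem A. In Section \ref{sec:adjoint} we prove Theorem B, and we restore the divisors $D_{ij}$ to obtain Theorem \ref{thm:psi}. Section \ref{sec:global} proves Theorem C and is independent of the others. The pieces are put together in Section \ref{sec:fg}.

\section{Convex geometry}\label{sec:convex}

For $a\in\R^7$ write $s=\sum a_i$. Let $\mcal A\subset\R^7$ be the cone defined by the inequalities
\begin{equation}\label{eq:A}
a_i+a_j\geq0,\qquad s+3a_i-2a_j\geq0,\qquad 2s-3a_i-3a_j\geq0
\end{equation}
for all $i\neq j$.

\begin{lem}\label{lem:rays}
The cone $\mcal A$ is spanned by the permutations of the vectors
\begin{align*}
v_1&=(-1,1,1,1,1,1,1), & v_2&=(1,1,1,1,1,1,9),\\
v_3&=(-1,1,1,1,1,3,3), & v_4&=(-1,1,1,1,5,5,9),\\
v_5&=(0,0,0,0,1,1,1), & v_6&=(0,0,0,1,1,1,3).
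\end{align*}
\end{lem}
\begin{proof}
By symmetry it suffices to consider the part of $\mcal A$ where $a_1\leq\dots\leq a_7$. Use the coordinates $g_0=a_1+a_2$ and $g_i=a_{i+1}-a_i$ for $1\leq i\leq6$. This part is defined by $g_0,\dots,g_6\geq0$ and by
\begin{align*}
g_6&\leq4g_0+3g_2+2g_3+g_4,\\
2g_5+g_6&\leq4g_0+2g_1+4g_2+2g_3.
\end{align*}
If an extremal ray has $k$ nonzero coordinates, then the equalities which hold among these two relations have rank $k-1$ in those coordinates. So $k\leq3$, and there are the following fifteen rays, listed by their nonzero coordinates.
$$\begin{array}{l|l||l|l}
g_0&(1,1,1,1,1,1,1)&g_3,g_5&(0,0,0,1,1,2,2)\\
g_1&v_1&g_0,g_6&v_2\\
g_2&(0,0,1,1,1,1,1)&g_2,g_6&(0,0,1,1,1,1,4)\\
g_3&(0,0,0,1,1,1,1)&g_3,g_6&v_6\\
g_4&v_5&g_2,g_5,g_6&(0,0,2,2,2,3,9)\\
g_0,g_5&(1,1,1,1,1,5,5)&g_1,g_4,g_6&v_4\\
g_1,g_5&v_3&g_2,g_4,g_6&(0,0,1,1,2,2,6)\\
g_2,g_5&(0,0,1,1,1,3,3)&&
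\end{array}$$
The vector $(1,1,1,1,1,5,5)$ is the average of two permutations of $v_2$. The vectors $3\cdot(0,0,1,1,1,1,4)$, $(0,0,2,2,2,3,9)$ and $(0,0,1,1,2,2,6)$ are sums of four, three and two permutations of $v_6$, respectively. The five remaining unnamed vectors satisfy $0\leq a_i\leq s/3$, so they are nonnegative combinations of permutations of $v_5$.
\end{proof}

\begin{lem}\label{lem:weights}
Let $a=v_k$ for some $k$. There are nonnegative rational numbers $n_T$, indexed by triples, such that
\begin{equation}\label{eq:pairs}
\sum_{T\supset\{i,j\}}n_T=a_i+a_j\qquad\text{for all }i\neq j,
\end{equation}
and such that the number $\nu=s^2+\sum a_i^2-4\sum n_T^2$ is positive for $k\leq4$ and zero for $k=5,6$.
\end{lem}
\begin{proof}
We let $n_T$ depend only on the three values $a_i$ with $i\in T$. The nonzero $n_T$ are given in the table, from which \eqref{eq:pairs} and $\nu$ can be read off.
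$$\begin{array}{c|l|c}
a&n_T&\nu\\ \hline
v_1&n(1,1,1)=\frac12&25+7-20=12\\[2pt]
v_2&n(1,1,9)=2&225+87-240=72\\[2pt]
v_3&n(-1,3,3)=2,\ n(1,1,3)=n(1,3,3)=1&81+23-80=24\\[2pt]
v_4&n(-1,5,9)=4,\ n(1,1,9)=2,&441+135-504=72\\
&n(1,5,5)=n(1,5,9)=3,\ n(5,5,9)=1&\\[2pt]
v_5&n(0,1,1)=\frac12&9+3-12=0\\[2pt]
v_6&n(0,1,3)=1,\ n(1,1,3)=\frac12,\ n(1,1,1)=\frac32&36+12-48=0
\end{array}$$
\end{proof}

\section{Zariski decompositions}\label{sec:zariski}

For a triple $T$, let $F_T\subset\delta_T\subset X$ be a general curve obtained by moving the node along the component which carries the other four marked points. These curves cover $\delta_T$ and are disjoint from $B_2$. We have $\delta_T\cdot F_T=-2$. For $T'\neq T$, the number $\delta_{T'}\cdot F_T$ is $1$ if $T'\cap T=\emptyset$ and $0$ otherwise. Also, $\psi_i\cdot F_T$ is $0$ if $i\in T$ and $1$ otherwise. Let $Q$ be the symmetric matrix $(\delta_{T'}\cdot F_T)$.

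\begin{lem}\label{lem:form}
There is a nondegenerate symmetric bilinear form on $N^1(Y)_\Q$, of signature $(1,20)$, such that $(G,\delta_T)=G_X\cdot F_T$ for every divisor $G$ on $Y$ with strict transform $G_X$ on $X$. If $G\geq0$ does not contain $\delta_T$, then $(G,\delta_T)\geq0$.
\end{lem}
\begin{proof}
The matrix $Q+2\,\mathrm{Id}$ is the adjacency matrix of the Kneser graph $K(7,3)$. Its eigenvalues are $4,-3,2,-1$ with multiplicities $1,6,14,14$, see \cite[\S9.4]{GR01}. So $Q$ has rank $21$ and signature $(1,20)$. Since $D_{ij}\cdot F_T=0$, the map $Q$ factors as
$$\Q^{35}\longrightarrow N^1(Y)_\Q\longrightarrow\Q^{35},$$
where the first arrow is the surjection given by the $\delta_T$, and the second is intersection with the $F_T$. As $\dim N^1(Y)_\Q=21$, the kernel of the first arrow is the kernel of $Q$. This gives the form. The last claim holds because the curves $F_T$ cover $\delta_T$.
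\end{proof}

Set $h=\frac12\sum\delta_T$ and $h_i=2\psi_i-h$ on $Y$. Then $(h,\delta_T)=1$, and $(h_i,\delta_T)$ is $-1$ if $i\in T$ and $1$ otherwise. By pairing with all $\delta_T$ one checks that $h=\sum h_i=\frac14\sum\psi_i$, that the $h_i$ form a basis of $V$, and that
\begin{equation}\label{eq:E}
E_{ij}^{\{i,j\}}\equiv h_i+h_j,\quad 2E_{ij}^{\{i\}}\equiv h+3h_i-2h_j,\quad 2E_{ij}^{\emptyset}\equiv2h-3h_i-3h_j.
\end{equation}
Thus $\mcal C$ is a seven-dimensional cone in $V$. If we identify a linear form on $V$ with the vector of its values on the $h_i$, then the dual of $\mcal C$ is the cone $\mcal A$ of \eqref{eq:A}. The class $h$ is big, and it lies in the interior of $\mcal C$ in $V$.

\begin{lem}\label{lem:w}
Assume that $a\in\Q^7$ and rational numbers $n_T$ satisfy \eqref{eq:pairs}. Then the class $w=\frac16\sum a_i\psi_i-\frac13\sum n_T\delta_T$ satisfies
$$(w,\delta_T)=n_T,\qquad(w,h_i)=a_i,\qquad 12(w,w)=s^2+\sum a_i^2-4\sum n_T^2.$$
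\end{lem}
\begin{proof}
Summing \eqref{eq:pairs} gives $\sum_{T\ni i}n_T=\frac12(5a_i+s)$ and $\sum_Tn_T=2s$. Write $a_T=\sum_{i\in T}a_i$. By inclusion--exclusion,
$$\sum_{T'\cap T=\emptyset}n_{T'}=2s-\tfrac12(5a_T+3s)+2a_T-n_T=\tfrac12(s-a_T)-n_T.$$
So $\sum n_{T'}\delta_{T'}$ pairs with $\delta_T$ to $\frac12(s-a_T)-3n_T$, whereas $\sum a_i\psi_i$ pairs with it to $s-a_T$. This is the first equality. It gives $(w,h_i+h_j)=a_i+a_j$ by \eqref{eq:E}, hence the second. Therefore $(w,\psi_i)=\frac12(a_i+s)$, and the third follows.
\end{proof}

The next construction copies Bauer's approach to Zariski decomposition on surfaces \cite{Bau09}. For $c\in\R^{35}$ write $\delta(c)=\sum c_T\delta_T$, a divisor on $Y$. Inequalities between vectors are meant coordinatewise.

\begin{lem}\label{lem:zariski}
For every $c\geq0$ there is a largest vector $p=p(c)$ with $0\leq p\leq c$ and $Qp\geq0$. The map $c\mapsto p(c)$ is rationally piecewise linear. Assume that $c$ is rational, and set $P=\delta(p)$. Then:
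\begin{enumerate}
\item $H^0(Y,m\delta(c))=H^0(Y,mP)$ whenever $mc$ and $mp$ are integral,
\item $(P,P)\geq0$, and the inequality is strict if $\delta(c)$ is big.
\end{enumerate}
\end{lem}
\begin{proof}
The off-diagonal entries of $Q$ are nonnegative, so the set $\{x:Qx\geq0\}$ is closed under taking the coordinatewise maximum. This gives the existence of $p$. Each coordinate $p_T$ is the value of a rational linear program whose constant terms are linear in $c$. Hence it is rationally piecewise linear.

For (1), take a member of $|m\delta(c)|$ and write it as $m\delta(g)+G$, where $g\geq0$ and where $G\geq0$ contains no $\delta_T$. Then $Q(c-g)\geq0$ by Lemma \ref{lem:form}. The vector $\max\{0,c-g\}$ lies between $0$ and $c$, so it is at most $p$. Thus $g\geq c-p$, which proves (1).

For (2), we have $(P,\delta_T)\geq0$ for all $T$ because $Qp\geq0$. For any other prime divisor $G$ we have $(P,G)\geq0$ because $p\geq0$. So $(P,\cdot)$ is nonnegative on effective classes. If $\delta(c)$ is big, then so is $P$ by (1). The linear form $(P,\cdot)$ is then nonzero, so it is positive on the open cone of big classes.
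\end{proof}

\begin{lem}\label{lem:boundary}
There is a finite set $\mcal P$ of nonzero effective divisors on $Y$, each with stable base locus of codimension at least two, which has the following property. Let $c\geq0$ be a rational vector such that the class of $\delta(c)$ lies on the boundary of $\mcal C$ in $V$. Then $\delta(c)$ is not big, and the class of $\delta(p(c))$ is a nonnegative multiple of the class of an element of $\mcal P$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:rays}, after a permutation of the marked points, some $v_k$ vanishes on $\delta(c)$. Let $w\neq0$ be the class attached to it by Lemmas \ref{lem:weights} and \ref{lem:w}, and set $P=\delta(p(c))$. Since $n_T\geq0$, we have
$$0\leq(w,P)\leq(w,\delta(c))=0.$$
Both $(w,w)$ and $(P,P)$ are nonnegative, and the form has signature $(1,20)$. So either $P\equiv0$, or $k\in\{5,6\}$ and $P$ is proportional to $w$. In both cases $(P,P)=0$, and $\delta(c)$ is not big by Lemma \ref{lem:zariski}(2).

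For $k=5$ and $k=6$ consider the divisors
\begin{align*}
P_5&=\delta_{125}+\delta_{126}+\delta_{127}+\delta_{345}+\delta_{346}+\delta_{347},\\
P_6&=3\delta_{237}+2(\delta_{145}+\delta_{146}+\delta_{156})+\delta_{234}+\delta_{235}+\delta_{236}.
\end{align*}
They are the null vectors of induced subgraphs of the Kneser graph of types $\widetilde A_5$ and $\widetilde E_6$, so $(P_k,P_k)=0$. Their components have $n_T=0$, so $(w,P_k)=0$. Hence $P_k$ is proportional to $w$.

The transposition $(2\,3)$ fixes $w$ when $k=5$, and the transposition $(1\,2)$ fixes $w$ when $k=6$. It sends $P_k$ to an effective divisor with the same class and with no component in common with $P_k$. So the stable base locus of $P_k$ contains no divisor. We let $\mcal P$ be the union of the $S_7$-orbits of $P_5$ and $P_6$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We have $\mcal C\subset V$ by \eqref{eq:E}. Suppose that $V\setminus\mcal C$ contains an effective class. After adding a small multiple of $h$ and perturbing, we find a big rational class $G\in V\setminus\mcal C$. The segment from $h$ to $G$ meets the boundary of $\mcal C$ in a big rational class. This contradicts Lemma \ref{lem:boundary}.
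\end{proof}

Note that $(h,\psi_i)=10$, and that $(h,\cdot)$ is positive on $\mcal C\setminus\{0\}$. So Theorem A implies:
\begin{equation}\label{eq:degree}
\text{if }\textstyle\sum a_i\psi_i\text{ is effective on }Y\text{ and }a\neq0,\text{ then }\sum a_i>0.
\end{equation}

\section{Adjoint rings}\label{sec:adjoint}

\begin{lem}\label{lem:cusp}
Let $G_1,\dots,G_\ell$ be big Cartier divisors on $Y$ and let $P\in\mcal P$. Then the cone spanned by $P,G_1,\dots,G_\ell$ is good.
\end{lem}
\begin{proof}
\emph{Step 1.}
Write $G_i\sim_\Q A+E_i$ with $A$ ample and $E_i\geq0$. For small $\varepsilon>0$ the pair $(Y,\varepsilon E_i)$ is klt, and $\varepsilon G_i\sim_\Q K_Y+\varepsilon E_i+\varepsilon A$. So every cone spanned by finitely many big divisors is good, by Theorem \ref{thm:known}(1).

\smallskip\noindent\emph{Step 2.}
The klt pair $(Y,\varepsilon P)$ has positive Kodaira dimension. By Theorem \ref{thm:known}(2) it has a $\Q$-factorial good minimal model. No divisor is contracted, because the stable base locus of $P$ contains none. The new model is again klt with $K\sim_\Q0$, and it has the same spaces of sections. So we may replace $Y$ by it, and $P$ by a multiple, and assume that $P\sim f^*L$ for a contraction $f\colon Y\to Z$ and a very ample divisor $L$ on $Z$.

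As in Step 1, Theorem \ref{thm:known}(1) shows that $\bigoplus_mf_*\OO_Y(\sum m_iG_i)$ is finitely generated. Hence, for $t\gg0$, the $\OO_Z$-algebra
$$\mcal R=\bigoplus_{m\in\N^\ell}f_*\OO_Y\big(\textstyle\sum m_i(G_i+(t-1)P)\big)$$
is generated by finitely many homogeneous global sections. Grade it by total degree, and adjoin a variable $u$ of degree one. The tautological $\Q$-divisor $\xi$ on $\Proj_Z\mcal R[u]$ is semiample, and it is ample over $Z$. So the sum of $\xi$ and the pullback of $L$ is ample. In sufficiently divisible degrees its section ring is $R(Y;P,G_1+tP,\dots,G_\ell+tP)$. Thus the cone spanned by $P$ and the $G_i+tP$ is good.

The cone in the statement is the union of this cone and of the cone spanned by all $G_i$ and all $G_i+tP$. The latter is good by Step 1.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem A it suffices to show that $\mcal C$ is good. Consider the cone in $\R^{35}$ spanned by the coefficient vectors of the $E_{ij}^I$. Subdivide it into rational polyhedral cones $\sigma$ on which $c\mapsto p(c)$ is linear. By Lemma \ref{lem:zariski}(1), it is enough to show that the image of each cone $\delta(p(\sigma))$ in $N^1(Y)_\R$ is good.

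Let $c\in\sigma$ be rational. If the class of $\delta(c)$ lies in the interior of $\mcal C$, then it is the sum of an effective class and a positive multiple of $h$. So $\delta(c)$ and $\delta(p(c))$ are big. Otherwise, by Lemma \ref{lem:boundary}, the class of $\delta(p(c))$ lies on one of the finitely many rays spanned by elements of $\mcal P$.

Subdivide the image of $\delta(p(\sigma))$ into rational polyhedral cones, each containing at most one of these rays. Each of them is spanned by big classes and at most one element of $\mcal P$, so it is good by Lemma \ref{lem:cusp}.
\end{proof}

We now return to $X$.

\begin{proof}[Proof of Theorem \ref{thm:psi}]
By \eqref{eq:relations}, we have to show that the linear span of $\psi_1,\dots,\psi_7$ and $B_2$ is a good cone on $X$.

\smallskip\noindent\emph{Step 1.}
By Theorem B, the normal domain
$$R_Y=\bigoplus_{a\in\Z^7}H^0\big(X\setminus B_2,\textstyle\sum a_i\psi_i\big)$$
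is finitely generated. By \eqref{eq:degree} it has finitely many homogeneous generators, all with $\sum a_i>0$. Set $\psi_i'=\psi_i+\lambda B_2$, where the integer $\lambda$ is so large that these generators extend to sections of $\sum a_i\psi_i'$ on $X$. Then $R_Y$ is the ring of regular functions on the torus bundle
$$\widehat X=\Spec_X\bigoplus_{a\in\Z^7}\OO_X\big(\textstyle\sum a_i\psi_i'\big).$$
Set $\widehat Y=\Spec R_Y$. The morphism $\widehat X\to\widehat Y$ is birational, because the $\psi_i'$ are big and effective.

Let $\widehat D_{ij}$ and $\widehat B$ be the preimages of $D_{ij}$ and $B_2$ in $\widehat X$. We must prove that $\bigoplus_{b\in\Z}H^0(\widehat X,b\widehat B)$ is finitely generated. Its pieces with $b\geq0$ all equal $R_Y$. So it suffices to prove finite generation of
\begin{equation}\label{eq:rees}
\bigoplus_{b\geq0}\big\{\varphi\in R_Y:\ord_{\widehat D_{ij}}\varphi\geq b\text{ for all }i,j\big\}.
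\end{equation}

\smallskip\noindent\emph{Step 2.}
We show that $\widehat Y$ is log canonical. By \eqref{eq:relations} there is a rational tricanonical form on $X$ with divisor $-B_2$. Multiply it by the cube of the invariant volume form on the fibres of $\widehat X\to X$. This gives a tricanonical form $\omega$ on $\widehat X$ with divisor $-\widehat B$. On the compactification of $\widehat X$ by a $(\PP^1)^7$-bundle, the divisor $-\frac13\operatorname{div}\omega$ is a boundary with simple normal crossings. Hence $1+\frac13\ord_G\omega\geq0$ for every prime divisor $G$ on every birational model.

The ring $R_Y$ is the intersection of the valuation rings of the prime divisors of $\widehat X\setminus\widehat B$. By \cite[Theorem 12.3]{Mat86}, every prime divisor of $\widehat Y$ is the strict transform of one of them. So $\omega$ has neither zeros nor poles on $\widehat Y$. Therefore $3K_{\widehat Y}\sim0$, the variety $\widehat Y$ is log canonical, and each $\widehat D_{ij}$ has log discrepancy $\frac23$ over it.

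\smallskip\noindent\emph{Step 3.}
Take a $\Q$-factorial dlt modification of $\widehat Y$, see \cite[Theorem 3.1]{KK10}. Lower its boundary slightly to get a klt pair, and extract the divisors $\widehat D_{ij}$ by \cite[Corollary 1.4.3]{BCHM}. We obtain a projective birational morphism $\pi\colon Z\to\widehat Y$ from a $\Q$-factorial variety, with
$$K_Z+\Gamma+\tfrac13E=\pi^*K_{\widehat Y}.$$
Here $\Gamma$ is reduced and $E$ is the sum of the $\widehat D_{ij}$. By Theorem \ref{thm:known}(3), the pair $(Z,\Gamma)$ has a good minimal model over $\widehat Y$. Since $K_Z+\Gamma\sim_\Q-\frac13E$, the algebra $\bigoplus_{b\geq0}H^0(Z,-bE)$ is finitely generated. This is the algebra \eqref{eq:rees}.
\end{proof}

\section{From local to global}\label{sec:global}

We reduce to a single divisor by passing to a projective bundle, as in the proof of \cite[Corollary 1.1.9]{BCHM}.

\begin{proof}[Proof of Theorem C]
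Let $P=\PP_Z(\bigoplus\OO_Z(D_i))$, with tautological divisor $\xi$. Then $R(P;\xi)=R(Z;D_1,\dots,D_\ell)$. Let $B$ be the sum of the pullback of $\Delta$ and of the coordinate hyperplanes of $P\to Z$. We also write $A$ for the pullback of $A$ to any variety over $W$. The pair $(P,B)$ is log canonical, and $K_P+B\sim_\Q-A$.

The divisor $\xi$ is big over $W$, because $g$ is generically finite. Its relative section algebra is finitely generated by assumption. Let $P'$ be the relative $\Proj$ of this algebra. Then $P'$ is normal and projective, and $P\dashrightarrow P'$ is a birational contraction over $W$. The pushforward $\xi'$ of $\xi$ is $\Q$-Cartier and ample over $W$, and sufficiently divisible multiples of $\xi$ and $\xi'$ have the same sections; compare \cite[Lemma 1.6]{HK00}.

Let $B'$ be the pushforward of $B$. A multiple of $K_P+B+A$ is the divisor of a rational function. The same multiple of $K_{P'}+B'+A$ is the divisor of the same function on $P'$. So $(P',B')$ is crepant birational to $(P,B)$, and in particular it is log canonical.

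For $t\gg0$ the divisor $A+\frac1t\xi'$ is ample. Choose a general effective $\Q$-divisor $A'\sim_\Q A+\frac1t\xi'$. Then $(P',B'+A')$ is log canonical and
$$K_{P'}+B'+A'\sim_\Q\tfrac1t\xi'.$$
The section ring of $\xi'$ is finitely generated by Theorem \ref{thm:known}(4). Hence so is $R(P;\xi)$.
\end{proof}

\section{Finite generation}\label{sec:fg}

For $x\in\PP^1$, let $U_x\subset\PP^{12}$ be the affine open set of divisors which do not contain $x$. These sets cover $\PP^{12}$ and are permuted by $\mathrm{PGL}_2$. A stable map lies in $\br^{-1}(U_x)$ if and only if it is \'etale over $x$.

Marking a stable map by the preimage of a point is the device used in \cite{CHS09} to compare Kontsevich spaces with $\Mbar_{0,d}$. We need it in the following form. Let $q\colon\mcal U\to X$ be the universal curve, with sections $p_1,\dots,p_7$, and set $\mcal E=q_*\OO_{\mcal U}(\sum p_i)$. Taking polar parts gives an exact sequence
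$$0\longrightarrow\OO_X\longrightarrow\mcal E\longrightarrow\bigoplus\mathbb L_i^{-1}\longrightarrow0.$$
It splits, since $H^1(X,\mathbb L_i)=H^1(\PP^4,\OO(1))=0$. Let $N$ be the total space of $\mcal E$. Let $N_i\subset N$ be the divisor on which the $i$-th polar part $x_i$ vanishes.

\begin{lem}\label{lem:chart}
We have $N/S_7\simeq\br^{-1}(U_\infty)$, and the quotient map is \'etale in codimension one. The pullback of $\Delta_1$ to $N$ is $\sum N_i$. For $k=2,3$, the pullback of $\Delta_k$ is the preimage of $B_k$.
\end{lem}
\begin{proof}
A point of $N$ is a stable curve $(C,p_1,\dots,p_7)$ with a section $f$ of $\OO_C(\sum p_i)$. On the universal curve over $N$ consider the pencil spanned by $1$ and $f$. Near the section $p_i$, with local equation $z$, its base ideal is $(z,x_i)$. Blowing up these disjoint centres gives a family of nodal curves with a morphism to $\PP^1$. On a fibre, this attaches a tail of degree one at each $p_i$ with $x_i=0$. The resulting maps are stable and \'etale over $\infty$. So we get an $S_7$-invariant morphism $N\to\br^{-1}(U_\infty)$.

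Conversely, take a stable map which is \'etale over $\infty$, and order its poles. A component of degree $k$ carries $k$ poles. So the only unstable components of the pointed source are the tails of degree one. Contracting them gives the unique point of $N$ which yields this map with this ordering.

Thus $N/S_7\to\br^{-1}(U_\infty)$ is a bijective morphism of normal varieties, hence an isomorphism. Points of $N$ with nontrivial stabiliser give maps with nontrivial automorphisms, so they form a set of codimension at least two. The description of the boundary follows from the construction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1.}
We show that the algebra $\bigoplus_{m\in\Z^3}\br_*\OO_M(\sum m_k\Delta_k)$ is finitely generated. By symmetry it is enough to do so over $U_\infty$. By Lemma \ref{lem:chart}, its ring of sections there is the ring of $S_7$-invariants of
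$$\bigoplus_{m\in\Z^3}H^0\big(N,m_1\textstyle\sum N_i+m_2B_2+m_3B_3\big).$$
Since $\mcal E^\vee\simeq\OO_X\oplus\bigoplus\mathbb L_i$, this is a polynomial ring in one variable over
$$\bigoplus_{m\in\Z^3}\ \bigoplus_{a\in\Z^7,\ a_i\geq-m_1}H^0\big(X,\textstyle\sum a_i\psi_i+m_2B_2+m_3B_3\big).$$
The indices $(m,a)$ are the lattice points of a rational polyhedral cone. So this ring is finitely generated by Theorem \ref{thm:psi}, and so is the ring of invariants.

\smallskip\noindent\emph{Step 2.}
By Step 1 and \eqref{eq:KM}, Theorem C applies to the pair $(M,\Delta_1+\frac13\Delta_2)$, to the morphism $\br$, and to Cartier multiples of $\pm\Delta_1,\pm\Delta_2,\pm\Delta_3$. These divisors span $N^1(M)_\R$ as a cone. Hence the Cox ring of $M$ is finitely generated, and $M$ is a Mori dream space by \cite[Proposition 2.9]{HK00}.

\smallskip\noindent\emph{Step 3.}
If $M$ were of Fano type, there would be a klt pair $(M,\Theta)$ with $K_M+\Theta\sim_\Q0$. By Lemma \ref{lem:chart} its pullback $(N,\Theta_N)$ is klt, and some multiple $m\Theta_N$ is the divisor of a section of $-mK_N$.

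The class $K_N$ is the pullback of $K_X+\sum\psi_i$. Expand the section as a polynomial along the fibres of $N\to X$. The coefficient of a monomial with exponent $a_i$ in $x_i$ is a section of
$$-mK_X+\textstyle\sum(a_i-m)\psi_i.$$
If it is nonzero, then $\sum(a_i-m)\psi_i$ is an effective class on $Y$, so $\sum a_i\geq7m$ by \eqref{eq:degree}. Thus $\Theta_N$ has multiplicity at least $7$ along the smooth subvariety $N_1\cap\dots\cap N_7$, which has codimension $7$. This is impossible for a klt pair.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Claim (1) follows from Theorem \ref{thm:main} and \cite[Proposition 1.11]{HK00}. By \eqref{eq:KM}, the pair $(M,\Delta_1+\frac13\Delta_2+\frac16H)$ is a log canonical Calabi--Yau pair when $H$ is general in its linear system. So the Cox ring is log canonical by \cite{KO15}. It is not log terminal by \cite[Theorem 1.1]{GOST15}, since $M$ is not of Fano type.
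\end{proof}

\appendix

\section{History and the remaining cases}

Hu and Keel \cite{HK00} asked whether $\Mbar_{0,n}$ is a Mori dream space. This holds for $n\leq6$, where the space is of Fano type. Castravet and Tevelev \cite{CT15} gave the first negative answer, for large $n$. Mullane \cite{Mul25} brought the bound down to $n\geq8$.

Braun \cite{Bra26} settled the case $n=7$. He showed that the triple cover of $X$ branched along $B_2$ is birational to the Hilbert square of a K3 surface. This explains why $Y$ carries a hyperbolic form which controls Zariski decompositions: the form of Lemma \ref{lem:form} plays the role of the Beauville--Bogomolov form. Our proofs do not use this identification. Braun's theorem says that $X$ has infinitely many extremal divisors, and Theorem A says that they do not affect the slice $V$.

For Kontsevich spaces, Coskun, Harris and Starr \cite{CHS09} reduced the nef cone to that of $\Mbar_{0,d}/S_d$. Step 1 of the proof of Theorem \ref{thm:main} shows that the Cox ring sees more than the symmetric classes. It also involves each cotangent class separately.

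The same argument works for $\Mbar_{0,0}(\PP^1,d)$ with $d=5,6$, where Theorem \ref{thm:psi} is replaced by finite generation of the whole Cox ring of $\Mbar_{0,d}$. The boundary in \eqref{eq:KM} becomes
$$\sum_{k\leq d/2}\Big(2-\frac{k(d-k)}{d-1}\Big)\Delta_k.$$
It is effective only for $d\leq7$, so seven is the last degree to which Theorem C applies in this way.

For $d=7$ and $r\geq2$, the formulae in \cite[\S1]{Mas26} show that the class $-(K+\Delta_1+\frac13\Delta_2)$ equals $r$ times the incidence class plus $\frac23-\frac r2$ times the tangency class. This class is not nef, and our argument does not decide whether $\Mbar_{0,0}(\PP^r,7)$ is a Mori dream space.

\end{document}
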